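\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainThm}{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Ob}{\breve{\mathcal{O}}}
\newcommand{\OP}{\mathscr{O}_{\Delta}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Mloc}{\mathbb{M}^{\mathrm{loc}}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}

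\title{On the prismatic refinement conjecture of Pappas and Rapoport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Pappas and Rapoport that the universal shtuka on a canonical integral model of a Shimura variety comes from a prismatic $F$-crystal with $\calg$-structure. The counterexamples are unitary Shimura varieties of Hodge type, and they exist for every $p\ge 7$. For all $p$, we also determine when the Weil classes on these models extend to the prismatic Dieudonn\'e crystal, and we show that their denominators in crystalline cohomology admit no uniform bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $(\mathsf G,\mathsf X)$ be a Shimura datum, let $p$ be a prime, and let $\calg$ be a parahoric model of $\mathsf G_{\qp}$. In the theory of Pappas and Rapoport \cite{PR}, the canonical integral model $\scrs$ of level $\calg(\zp)K^p$ is pinned down by a $\calg$-shtuka $\mathscr P$. For data of Hodge type such models exist by \cite{PR} and by the work of Daniels, van Hoften, Kim and Zhang \cite{DvHKZ}.

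A shtuka can only be evaluated on perfectoid rings. It is therefore a weaker object than the $p$-divisible group that it replaces, and it has no direct access to infinitesimal deformations. Pappas and Rapoport conjecture in \cite[Section 4.4]{PR} that $\mathscr P$ always comes from a prismatic $F$-crystal with $\calg$-structure on the $p$-adic completion of $\scrs$. We call such an object a \emph{prismatic refinement} of $\mathscr P$, see Definition \ref{Def:Refinement}.

At hyperspecial level, the conjecture was proved for data of abelian type by Imai, Kato and Youcis \cite{IKY}. Madapusi and Youcis \cite{MY} go further and define canonical models by a formally \'etale map to a stack of prismatic objects, the apertures of Gardner and Madapusi \cite{GM}. Finding the parahoric version of this stack is a problem raised in the introduction of \cite{GM}. In this article we show that the conjecture is false at parahoric level.

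\subsection{Main Results}\label{Sub:Main}
Let $\mathsf F$ be a totally real field, let $\mathsf L_0$ be an imaginary quadratic field in which $p$ splits, and put $\mathsf L=\mathsf F\mathsf L_0$. Let $V$ be a Hermitian space over $\mathsf L$ of dimension $n=2r$, with signature $(r,r)$ at every real place of $\mathsf F$. Let $\mathsf G$ be the $\mathbb Q$-group of unitary similitudes $g$ of $V$ whose multiplier $c$ lies in $\mathbb G_m$ and satisfies $\det_{\mathsf L}g=c^r$. It belongs to a Shimura datum of Hodge type with reflex field $\mathbb Q$. The Shimura variety parametrizes abelian varieties of Weil type, and the condition on the determinant records their Weil classes, see \cite[Section 4]{Deligne}.

Write $\CO=\CO_{\mathsf F}\otimes\zp$. A prime $\mathfrak q$ of $\mathsf L_0$ above $p$ and a basis of $V_{\mathfrak q}$ identify $\mathsf G_{\qp}$ with the generic fiber of the parahoric group scheme
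\[
\calg=\{(g,c)\in \operatorname{Res}_{\CO/\zp}\GL_n\times\mathbb G_m \;:\; \det g=c^r\}.
\]
Let $K^p$ be any sufficiently small level away from $p$. Let $\scrs$ be the canonical integral model of level $\calg(\zp)K^p$, and let $\mathscr P$ be its $\calg$-shtuka.

\begin{mainThm}\label{Thm:Main}
Suppose that $p\ge7$, that $\mathsf F=\mathbb Q(\sqrt p)$, and that $p$ divides $r$. Then $\mathscr P$ has no prismatic refinement.
\end{mainThm}

The refinement is not assumed to be bounded by the Hodge cocharacter, to be Hecke equivariant, or to be compatible with a Hodge embedding. The group in Theorem \ref{Thm:Main} splits over a tamely ramified extension of $\qp$, its derived group is simply connected, and $\calg$ is a stabilizer parahoric in the sense of \cite{DvHKZ}.

\subsubsection{}
For data of Hodge type one wants a specific refinement, namely the one cut out by the Hodge tensors in the prismatic Dieudonn\'e crystal. Our second theorem shows that this fails much more often. Let $\DD$ and $\DD_{\mathrm{crys}}$ be the $\mathfrak q$-parts of the first prismatic and crystalline cohomology of the universal abelian scheme. The $\calg$-structure on $\mathscr P$ gives a Frobenius equivariant isomorphism
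\[
w\colon {\textstyle\bigwedge^n_{\CO}}\,\DD\xrightarrow{\ \sim\ }\CO\otimes\OP\{-r\}
\]
over \emph{perfect} prisms, which we call the \emph{Weil tensor}.

\begin{mainThm}\label{Thm:Weil}
Let $p$, $\mathsf F$ and $r\geq 1$ be arbitrary.
\begin{enumerate}
\item The Weil tensor extends to a morphism of $F$-crystals on the whole prismatic site if and only if $r=1$ or $p$ is unramified in $\mathsf F$. In these cases $\mathscr P$ has a prismatic refinement.
\item Let $\mathfrak p\mid p$ be a ramified prime of $\mathsf F$. There is a point $s\in\scrs(\overline{\mathbb F}_p)$ such that the fiber at $s$ of every morphism of $F$-crystals
\[
{\textstyle\bigwedge^n_{\CO}}\,\DD\to\CO\otimes\OP\{-r\}
\quad\text{or}\quad
{\textstyle\bigwedge^n_{\CO}}\,\DD_{\mathrm{crys}}\to\CO\otimes\mathscr O_{\mathrm{crys}}(-r)
\]
over $\scrs_{\mathbb F_p}$ lies in $\mathfrak p^{\lfloor r/2\rfloor}w_s$.
\end{enumerate}
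\end{mainThm}

The unramified case of part (1) is contained in \cite{IKY}. Crystalline tensors on parahoric models have been constructed over the perfection of the special fiber by Hamacher and Kim \cite{HK}. Part (2) shows that they need not descend to the special fiber itself, even after multiplication by a power of $p$ chosen independently of $r$.

\subsubsection{}
Theorem \ref{Thm:Main} also restricts the possible definitions of parahoric apertures. If a stack of such objects receives a map from every canonical model, compatibly with shtukas, then its points cannot all have underlying prismatic $F$-crystals with $\calg$-structure.

We do not decide whether some refinement exists for $\mathsf F=\mathbb Q(\sqrt p)$ when $r\geq 2$ and $p\nmid r$. Our arguments use prisms $(A,I)$ with $I=(p)$, so they do not exclude weaker forms of the conjecture in which $A/I$ is required to be flat over $\zp$.

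\subsection{A sketch of the proof of Theorem \ref{Thm:Main}}
Put $\pi=\sqrt p$. Near a suitable point, the special fiber of $\scrs$ looks like the variety $\NN$ of $n\times n$ matrices $X$ with $X^2=0$. We test $F$-crystals on prisms which are finite over $W(\overline{\mathbb F}_p)$ and whose Frobenius kills the nilradical. On such a prism an $F$-crystal is a lattice in a constant isocrystal; this is a simple form of Dwork's trick. The lattice of $\DD$ is given by the matrix $1-X/\pi$.

Consider the three lines in $\NN$ spanned by $E_{12}$, $E_{23}$ and $E_{31}$. On a prism over their union, the products $xy$, $yz$ and $zx$ of the coordinates are divisible by $p$, but $xyz$ need not be divisible by $p^2$. This reflects the classical fact that the ideal of three coordinate axes has a symbolic square larger than its square. Hence
\[
\det\bigl(1-(xE_{12}+yE_{23}+zE_{31})/\pi\bigr)=1-\pi\epsilon,\qquad \epsilon=xyz/p^2,
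\]
is not integral. This is the obstruction behind Theorem \ref{Thm:Weil}.

A refinement would give a second $F$-crystal $\EE$, equal to $\DD$ on perfect prisms, whose determinant has no such term. Breuil--Kisin modules show that $\EE$ and $\DD$ agree along each line. Over the three lines they therefore differ by a matrix $1+\epsilon Z$, and the determinant forces $\tr Z\not\equiv0$ modulo $p$. We then deform in a further direction and apply the crystal property to two maps of prisms which agree modulo $p$. This shows that $Z$ is a scalar modulo $p$, which is a contradiction when $p\mid n$.

The closest earlier consideration that we know of is the notion of a very good embedding, due to Kisin, Pappas and Zhou \cite{KPZ}. It asks for the Hodge tensors to be horizontal to first order on the local model. The obstruction above appears in third order.

\subsection{Outline of the paper}
Section \ref{Sec:Prelim} collects the results that we use on prismatic $F$-crystals and on $\scrs$. In Section \ref{Sec:Small} we describe $F$-crystals on small prisms by lattices. Theorem \ref{Thm:Main} is proved in Section \ref{Sec:Main}, and Theorem \ref{Thm:Weil} in Section \ref{Sec:Weil}.

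\section{Preliminaries}\label{Sec:Prelim}

We write $k=\overline{\mathbb F}_p$ and $W=W(k)$, with Frobenius $\sigma$. Tensor products with $\CO$ are taken over $\zp$, and $\Ob=\CO\otimes W$.

\subsection{Recollections on prismatic $F$-crystals}
The prismatic site of $\scrs$ consists of the bounded prisms $(A,I)$ together with a point of $\scrs(A/I)$. An \emph{$F$-crystal} $\EE$ assigns to each object a finite projective $A$-module $\EE(A)$ and an isomorphism $\phi^*\EE(A)[1/I]\cong\EE(A)[1/I]$, compatibly with base change. Replacing modules by $\calg$-torsors gives \emph{$F$-crystals with $\calg$-structure}. Evaluation on the prisms $W(R^+)$ attached to affinoid perfectoid spaces turns these into shtukas and $\calg$-shtukas on the v-sheaf $\scrs^\diamond$ of the $p$-adic completion of $\scrs$.

\begin{Def}[{\cite[Section 4.4]{PR}}]\label{Def:Refinement}
A \emph{prismatic refinement} of $\mathscr P$ is an $F$-crystal with $\calg$-structure whose $\calg$-shtuka is isomorphic to $\mathscr P|_{\scrs^\diamond}$.
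\end{Def}

\subsubsection{}\label{Sub:Perfect}
The functor from $F$-crystals on perfect prisms to shtukas is fully faithful \cite{Guthge}. Thus an isomorphism between the shtukas of two $F$-crystals gives Frobenius equivariant isomorphisms between their values on all perfect prisms, compatible with base change.

\subsubsection{}\label{Sub:Abelian}
Let $(A,I)$ be a bounded prism and let $\mathcal A$ be an abelian scheme over $A/I$. Let $H$ be its first prismatic cohomology relative to $A$. This is a finite projective $A$-module whose formation commutes with base change. We use the following facts, see \cite[Theorems 1.8 and 15.3]{BS} and \cite[Section 4.5]{ALB}.
\begin{enumerate}
\item The Frobenius $\phi^*H\to H$ is injective, with cokernel $\omega_{\mathcal A}\otimes(I/I^2)^{-1}$.
\item We have $\phi^*H/I=H^1_{\mathrm{dR}}(\mathcal A)$. The submodule $IH\subset\phi^*H$ is the preimage of the Hodge filtration $\omega_{\mathcal A}$.
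\item If $I=(p)$, then the identification in (2) lifts to a Frobenius equivariant isomorphism $\phi^*H\cong H^1_{\mathrm{crys}}(\mathcal A/A)$.
\end{enumerate}

\subsection{Integral models of Weil type}\label{Sub:Models}
We keep the notation of Section \ref{Sub:Main}. The Hermitian form gives a symplectic form on the $\mathbb Q$-vector space $V$. Let $\Lambda\subset V\otimes\qp=V_{\mathfrak q}\oplus V_{\bar{\mathfrak q}}$ be the sum of $\CO^n\subset V_{\mathfrak q}$ and its dual. Then $\calg$ is the stabilizer of the self-dual lattice $\Lambda$. It is smooth with connected fibers, being an extension of $\mathbb G_m$ by $\operatorname{Res}_{\CO/\zp}\operatorname{SL}_n$. By \cite[Theorem 4.5.2]{PR} and the proof of \cite[Theorem 4.1.8]{DvHKZ}, the model $\scrs$ is the normalization of the closure of the Shimura variety in a Siegel modular scheme, and $\mathscr P$ pushes out to the shtuka of the universal abelian scheme.

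\subsubsection{}\label{Sub:LocalModel}
Omitting the condition on the determinant gives a Shimura variety of PEL type, in which ours is open and closed for a suitable level away from $p$. Let $\mathscr A$ be its moduli scheme over $\zp$, as in \cite[Chapter 6]{RZ}. It is finite over a Siegel modular scheme. Let $\omega\subset\mathcal H$ be the $\mathfrak q$-part of the Hodge filtration in the first de Rham cohomology. The sheaf $\mathcal H$ is locally free of rank $n$ over $\CO\otimes\mathscr O_{\mathscr A}$. On its torsor of bases, $\omega$ defines a smooth morphism to the naive local model \cite[Chapter 3]{RZ}. This is a scheme of $\CO$-stable summands of $\CO^n$, with generic fiber $\operatorname{Res}_{\CO[1/p]/\qp}\operatorname{Gr}(r,n)$. Let $\Mloc$ be the closure of the generic fiber.

Write $\Ob=\prod_\tau\Ob_\tau$ as a product of discrete valuation rings, with ramification indices $e_\tau$. Then $\Mloc_W$ is a product of the local models studied in \cite{PR03}. By \cite[Theorem 5.4]{PR03}, each factor is normal with reduced special fiber, and this fiber is the union of the strata whose Jordan type is dominated by $(e_\tau^{\,r},0^r)$. Consequently:
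\begin{enumerate}
\item The scheme $\Mloc$ is normal.
\item The set $\Mloc(k)$ consists of all $\Ob$-submodules of $(\Ob/p)^n$ whose $\tau$-component has dimension $re_\tau$ for every $\tau$.
\end{enumerate}
By (1), the closure of the generic fiber of $\mathscr A$ is normal, so $\scrs$ is a union of its connected components. Hence the torsor of bases of $\mathcal H$ over $\scrs$ is smooth over $\Mloc$. Moreover, an infinitesimal deformation in $\mathscr A$ of a point of $\scrs$ lies in $\scrs$ if and only if its Hodge filtration lies in $\Mloc$.

\subsubsection{}\label{Sub:Rho}
The crystals $\DD$ and $\DD_{\mathrm{crys}}$ are locally free of rank $n$ over $\CO$ tensored with the structure sheaf. Indeed, this can be checked at geometric points of characteristic $p$, where it is the corresponding fact for Dieudonn\'e modules. The shtuka of $\DD$ is obtained from $\mathscr P$ by an $\CO$-linear representation $\rho$ of $\calg$ of rank $n$. The determinant of $\rho$ over $\CO$ is $c^{\pm r}$, with the sign depending on conventions, and the corresponding shtuka is that of $\OP\{-r\}$. By Section \ref{Sub:Perfect} we obtain the Weil tensor $w$ on perfect prisms.

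\begin{Lem}\label{Lem:Point}
Fix $\tau$, put $e=e_\tau$, and let $\pi$ be a uniformizer of $\Ob_\tau$. There is a point $s\in\scrs(k)$ such that
\[
\omega_{s,\tau}\cong(\Ob_\tau/\pi)^r\oplus(\Ob_\tau/\pi^{e-1})^r.
\]
\end{Lem}

\begin{proof}
Identify the real and the $p$-adic embeddings of $\mathsf F$ by means of an isomorphism $\overline{\mathbb Q}_p\cong\mathbb C$. Let $\iota$ be one of the $e$ embeddings belonging to $\tau$. By weak approximation, $V$ has an orthogonal basis in which $r$ vectors are negative exactly at $\iota$, and the other $r$ are positive exactly at $\iota$. There is a point $h\in\mathsf X$ which preserves the $n$ lines spanned by these vectors.

The group $\operatorname{SL}_n(\CO[1/p])$ acts transitively on lattices with a given determinant. So there is $g\in\mathsf G(\qp)$ such that $g\Lambda$ is the direct sum of its intersections with the $n$ lines. Up to prime-to-$p$ isogeny, the abelian variety at $[h,g]$ is then a product of $n$ abelian varieties with complex multiplication by $\CO_{\mathsf L}$. It has potentially good reduction, and thus specializes to a point $s\in\scrs(k)$.

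Each factor contributes a free module of rank one to $\mathcal H_s$, and hence a cyclic module to $\omega_{s,\tau}$. The dimension of this cyclic module can be read off from the CM type. It is $1$ for $r$ of the factors and $e-1$ for the others.
\end{proof}

\section{$F$-crystals on small prisms}\label{Sec:Small}

In this section and the next, $p\ge7$ and $\mathsf F=\mathbb Q(\sqrt p)$. Thus $\Ob=W[\pi]$ with $\pi^2=p$. We fix a point $s$ as in Lemma \ref{Lem:Point}, and use it to view $(W,(p))$ as a prism over $\scrs$. Put $M=\sigma^*\DD(W)$, and choose a free $W$-module $M_0$ of rank $n$ with $M=\Ob\otimes_WM_0$. The Hodge filtration at $s$ has dimension $n$ and is killed by $\pi$, so it equals $\pi M/pM$. For a $W$-algebra $A$ we write $M_A=M\otimes_WA$.

\subsection{Lattices}

\begin{Def}
A \emph{form of $\DD$} is an $F$-crystal $\EE$ of locally free $\CO\otimes\OP$-modules of rank $n$, together with an $\CO$-linear isomorphism of $F$-crystals $\EE\cong\DD$ over perfect prisms.
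\end{Def}

By Sections \ref{Sub:Perfect} and \ref{Sub:Rho}, a prismatic refinement of $\mathscr P$ gives a form $\EE$ of $\DD$ and an isomorphism of $F$-crystals
\begin{equation}\label{Eq:Det}
{\textstyle\bigwedge^n_\CO}\,\EE\cong\CO\otimes\mathbb T,
\end{equation}
where $\mathbb T$ is an $F$-crystal of rank one. We will show that this is impossible if $p\mid r$.

\begin{Def}
A \emph{small ring} is a $W$-algebra $A=W\oplus\nn$ which is finite and free over $W$, where $\nn$ is an ideal with $\nn^6=0$. We give it the endomorphism $\phi$ which is $\sigma$ on $W$ and zero on $\nn$. This lifts Frobenius since $p\ge7$, so $(A,(p))$ is a bounded prism. A \emph{small prism} is a small ring together with a point of $\scrs(A/p)$ lifting $s$.
\end{Def}

Every $W$-algebra homomorphism between small rings commutes with $\phi$.

\subsubsection{}\label{Sub:Lattice}
Let $\EE$ be a form of $\DD$ and let $A$ be a small prism. Since $\phi$ factors through $A\to W$, we have $\phi^*\EE(A)=M_A$. The Frobenius of $\EE$ therefore embeds $\EE(A)$ into $M_A[1/p]$. We define
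\[
L(\EE,A)=\pi\,\EE(A)\subset M_A[1/p].
\]
This is a free $\CO\otimes A$-module of rank $n$, and its formation commutes with base change along maps of small prisms. By Section \ref{Sub:Abelian}(2) we have $p\DD(W)=\pi M$, so that $L(\EE,W)=M$. Lifting a basis of $M$, we can write
\[
L(\EE,A)=gM_A\qquad\text{with}\qquad g\in1+\Mat_n(\CO\otimes\nn[1/p]).
\]

\subsection{The lattice of the Dieudonn\'e crystal}
Let $\mathfrak s$ be the $W$-module of endomorphisms of $M_0$ of trace zero. Let $\NN\subset\mathfrak s_k$ be the reduced subscheme of endomorphisms of square zero. It spans $\mathfrak s_k$, since it contains $E_{ij}$ and $E_{ii}-E_{jj}+E_{ij}-E_{ji}$ for $i\ne j$. For a matrix $X$ we put
\[
\gamma(X)=1-X/\pi .
\]

\begin{Prop}\label{Prop:GM}
Let $A$ be a small ring, and let $\bar X\in\NN(A/p)$ be zero modulo $\nn$. There is a structure of small prism on $A$, functorial in the pair $(A,\bar X)$, whose Hodge filtration in $M_A/p$ is $(\pi-\bar X)(M_0\otimes_W A/p)$. For every lift $X\in\Mat_n(\nn)$ of $\bar X$, we have
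\[
L(\DD,A)=\gamma(X)M_A .
\]
\end{Prop}

\begin{proof}
For $Y\in\NN$ the summand $(\pi-Y)M_0$ is stable under $\pi$, because $\pi(\pi-Y)=-(\pi-Y)Y$ in characteristic $p$. As $\NN$ is reduced, Section \ref{Sub:LocalModel}(2) shows that these summands define a morphism $\NN\to\Mloc$.

The ideal $\nn$ has nilpotent divided powers, since $\nn^6=0$ and $p\ge7$. They descend to $\nn/p\nn$. By the theorems of Serre--Tate and Grothendieck--Messing, a deformation of $s$ to $A/p$ is the same as an $\CO$-stable lift of the Hodge filtration to $M_A/p$. Here the $\bar{\mathfrak q}$-part is determined by the polarization. Applying this to the image of $\bar X$ in $\Mloc(A/p)$ gives a functorial point of $\scrs(A/p)$.

By Section \ref{Sub:Abelian}(3), we now have two identifications of $\phi^*\DD(A)$ with $M_A$. One is that of Section \ref{Sub:Lattice}, and the other comes from the divided powers on $\nn+pA$. Both are Frobenius equivariant and reduce to the identity modulo $\nn$. If $a$ is their ratio and $b$ is the matrix of Frobenius on $M$, then $ab=b\phi(a)=b$. So $a=1$.

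It follows from Section \ref{Sub:Abelian}(2) that $p\DD(A)=(\pi-X)M_A+pM_A$. Since $X^2\in p\Mat_n(\nn)$, the product $(\pi-X)(\pi+X)$ is $p$ times an invertible matrix. Hence $p\DD(A)=(\pi-X)M_A$, and we divide by $\pi$.
\end{proof}

We denote this small prism by $(A,\bar X)$.

\subsection{Comparison along lines}

\begin{Prop}\label{Prop:Lines}
Let $\EE$ be a form of $\DD$ and let $Y\in\NN(k)$. For the small prism $A=(W[u]/u^6,uY)$, we have $L(\EE,A)=L(\DD,A)$.
\end{Prop}

\begin{proof}
Consider the Breuil--Kisin prism $\mathfrak S=W[[u]]$ with $\phi(u)=u^p$ and ideal $(p-u^{12})$. Let $R=\mathfrak S/(p-u^{12})$, so that $R/u^6=A/p$.

Since $n$ is even, $Y$ is conjugate to a direct sum of blocks $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\0&0\end{smallmatrix}\right)$. Lift the corresponding blocks of $uY$ to
\[
\begin{pmatrix}0&u\\u^{11}&0\end{pmatrix}
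\qquad\text{and}\qquad
\begin{pmatrix}0&u^6\\u^6&0\end{pmatrix}.
\]
We obtain a lift $X\in\Mat_n(R)$ of $uY$ with $X^2=p$ and $\tr X=0$. The summand $(\pi-X)(M_0\otimes_WR)$ is stable under $\pi$, which acts on it with eigenvalues $\pm\sqrt p$, each of multiplicity $r$. As $R$ is flat over $\zp$, this is an $R$-point of $\Mloc$. By the smoothness recalled in Section \ref{Sub:LocalModel}, our point of $\scrs(A/p)$ lifts to $\scrs(R)$. Then $\mathfrak S\to A$ is a map of prisms over $\scrs$.

Let $C$ be a completed algebraic closure of $R[1/p]$. A compatible system of $p$-power roots of $u$ in $C$ gives a map of prisms $\mathfrak S\to A_{\inf}=W(\CO_C^\flat)$. Let $G_\infty$ be the subgroup of the Galois group which fixes these roots. As $A_{\inf}$ is perfect, we are given an isomorphism $\EE(A_{\inf})\cong\DD(A_{\inf})$. It commutes with Frobenius, and by functoriality it commutes with $G_\infty$.

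By Fontaine's equivalence between $\zp$-representations of $G_\infty$ and \'etale $\phi$-modules \cite{Fontaine}, this isomorphism and its inverse are defined over $\mathfrak S[1/u]^\wedge_p$. Inside $W(C^\flat)$ we have $\mathfrak S[1/u]^\wedge_p\cap A_{\inf}=\mathfrak S$, so they are defined over $\mathfrak S$.

Base change gives a Frobenius equivariant isomorphism $\EE(A)\cong\DD(A)$. Its reduction to $W$ is the given one, since $\mathfrak S\to W$ factors through $A_{\inf}$. It therefore induces the identity of $M_A$, and the two lattices are equal.
\end{proof}

\subsection{Integer-valued polynomials}
Let $U$ be a finite free $W$-module and let $Z\subset U_k$ be a closed subvariety. A polynomial function on $U$ with coefficients in $W[1/p]$ is \emph{integral along $Z$} if it takes values in $W$ at all points of $U$ which reduce into $Z(k)$. We will use that a polynomial with values in $W$ on all of $U$ has coefficients in $W$, because $k$ is infinite.

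\begin{Lem}\label{Lem:Order}
Let $f\in W[U]$. If $p^{-i}f$ is integral along $Z$, then the reduction $\bar f$ vanishes to order at least $i$ at every point of $Z(k)$.
\end{Lem}

\begin{proof}
Let $a\in U$ reduce into $Z(k)$. The polynomial $b\mapsto f(a+pb)$ has all its values in $p^iW$, hence all its coefficients. So the Taylor coefficients of $f$ at $a$ of degree $j<i$ are divisible by $p^{i-j}$.
\end{proof}

\begin{Cor}\label{Cor:Polynomials}\hfill
\begin{enumerate}
\item Let $a$ be a homogeneous polynomial on $\mathfrak s$ of degree $j$, with $1\le j\le5$. If $a$ is integral along $\NN$, then $p^{j-1}a\in W[\mathfrak s]$.
\item Let $q=t^2+vv'$, and let $b\in W[1/p][t,v,v']$ be integral along the quadric $q=0$. Then $b(0,v,0)$ and $\frac{\partial b}{\partial t}(0,v,0)$ lie in $W[v]$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1), write $a=p^{-i}f$ with $\bar f\ne0$, and suppose that $i\ge j$. The derivatives of $\bar f$ of order $j-1$ are linear forms which vanish on $\NN$, so they are zero. As $j<p$, this gives $\bar f=0$, a contradiction.

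For (2), write $b=p^{-i}f$ with $f$ integral and $i\geq 0$. By Lemma \ref{Lem:Order}, we have $f\equiv q^if'$ modulo $p$ for some integral $f'$. Subtracting $(q/p)^if'$ from $b$ and using induction on $i$, we find that $b\in W[t,v,v',q/p]$. Both $q/p$ and its derivative in $t$ vanish at $(0,v,0)$, and the result follows.
\end{proof}

\section{Non-existence of prismatic refinements}\label{Sec:Main}

We keep the assumptions of Section \ref{Sec:Small}, and we now also assume that $p\mid r$. In particular $n\ge14$. Let $\EE$ be a form of $\DD$.

\subsection{The cubic term}
Let $J\subset W[\mathfrak s]$ be the ideal of polynomials whose reduction modulo $p$ vanishes on $\NN$. Let $A^{\mathrm{univ}}$ be the quotient of the graded ring $W[\mathfrak s][J/p]$ by its part of degree at least $6$. This is a small ring. The tautological matrix $X$ reduces to a point of $\NN(A^{\mathrm{univ}}/p)$, which makes $A^{\mathrm{univ}}$ a small prism. By Section \ref{Sub:Lattice} we can write
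\[
L(\EE,A^{\mathrm{univ}})=\gamma(X)\,\delta(X)\,M_{A^{\mathrm{univ}}},\qquad\delta=1+\delta_1+\dots+\delta_5,
\]
where $\delta_j$ is a homogeneous polynomial of degree $j$ on $\mathfrak s$ with values in $\Mat_n(\Ob[1/p])$.

Let $A$ be any small ring, and let $X'\in\mathfrak s\otimes_W\nn$ reduce to a point $\bar X'\in\NN(A/p)$. The substitution $X\mapsto X'$ sends $J$ into $pA$, so it defines a map of small prisms $A^{\mathrm{univ}}\to(A,\bar X')$. Therefore
\begin{equation}\label{Eq:Universal}
L\bigl(\EE,(A,\bar X')\bigr)=\gamma(X')\,\delta(X')\,M_A .
\end{equation}
Note that the left side depends only on $\bar X'$.

\subsubsection{}
Take $A=W[u]/u^6$ and $X'=uY$, where $Y\in\mathfrak s$ reduces into $\NN(k)$. Propositions \ref{Prop:GM} and \ref{Prop:Lines} show that $\delta(uY)$ is integral. Thus each $\delta_j$ is integral along $\NN$, by which we mean that the coordinates of its entries in the basis $1,\pi$ are.

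By Corollary \ref{Cor:Polynomials}(1), the coordinates of $\delta_1$ lie in $W[\mathfrak s]$, and those of $\delta_2$ lie in $J/p$. So $1+\delta_1+\delta_2\in\GL_n(\CO\otimes A^{\mathrm{univ}})$. After multiplying $\delta$ on the right by its inverse, we may and do assume that
\[
\delta_1=\delta_2=0 .
\]
The same corollary shows that $p^2\delta_3$ has integral coefficients. Let $\Xi$ be its reduction modulo $p$, a cubic form on $\mathfrak s_k$ with values in $\operatorname{End}_{\Ob}(M/p)$. Let $\zeta(Y_1,Y_2,Y_3)$ be the coefficient of $xyz$ in $\Xi(xY_1+yY_2+zY_3)$. This is a symmetric trilinear form.

By Lemma \ref{Lem:Order}, the form $\Xi$ vanishes to order two along $\NN$. In other words, $\zeta(Y,Y,-)=0$ for $Y\in\NN(k)$. Polarizing gives
\begin{equation}\label{Eq:Polar}
\zeta(Y,Y',-)=0\qquad\text{if }Y,\ Y',\ Y+Y'\in\NN(k).
\end{equation}

\begin{Lem}\label{Lem:Independent}
The endomorphism $Z=\zeta(E_{ij},E_{jl},E_{li})$ of $M/p$ depends neither on the distinct indices $i,j,l$, nor on the basis of $M_0$ used to define the elementary matrices.
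\end{Lem}

\begin{proof}
For $a,b\in k$, the matrices $Y=aE_{12}+bE_{13}$ and $Y'=bE_{24}-aE_{34}$ satisfy $Y^2=Y'^2=YY'=Y'Y=0$. By \eqref{Eq:Polar} we have $\zeta(Y,Y',E_{41})=0$. The coefficient of $ab$ in this identity gives
\[
\zeta(E_{12},E_{24},E_{41})=\zeta(E_{13},E_{34},E_{41}).
\]
So the middle index can be replaced by any unused index. By cyclic symmetry the same holds for the other two indices. Any two triples of indices are disjoint from a third one, which proves the first assertion.

The group $\GL_n(W)$ is generated by changes of basis which involve at most two basis vectors. Each of these fixes $E_{ij}$, $E_{jl}$ and $E_{li}$ for a suitable triple. This proves the second assertion.
\end{proof}

\subsection{The crystal condition}
Fix a basis of $M_0$. Let
\[
B\subset W[1/p][x,y,z,v,h]/(x^2,y^2,z^2,v^2,h^2)
\]
be the free module over $W[v,h]/(v^2,h^2)$ with basis
\[
1,\quad x,\quad y,\quad z,\quad \frac{xy}p,\quad\frac{yz}p,\quad\frac{zx}p,\quad\frac{xyz}p .
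\]
It is a small ring. Let $\mathfrak m\subset B$ be the ideal spanned by the last seven basis elements. Put $\epsilon=xyz/p^2$, so that $\epsilon\notin B$ and $\epsilon\mathfrak m=0$. With $H=E_{44}-E_{55}$, consider
\[
X_0=xE_{12}+yE_{23}+zE_{31}+vE_{45},\qquad X_1=X_0+phH .
\]
These matrices have the same reduction modulo $p$. The reduction is the image of a square-zero matrix over the reduced ring $k[x,y,z,v]/(xy,yz,zx)$, so it lies in $\NN(B/p)$.

\begin{Lem}\label{Lem:NormalForm}
There are $\tilde Z,Z'\in\Mat_n(\Ob)$, with $\tilde Z$ lifting $Z$, such that the matrix $S=\tilde Z+vZ'$ satisfies
\[
\delta(X_i)\in(1+\epsilon S)\GL_n(\CO\otimes B)\qquad\text{for }i=0\text{ and }i=1 .
\]
\end{Lem}

\begin{proof}
Let $a$ be a coordinate of an entry of $\delta$. Expand
\[
a(xE_{12}+yE_{23}+zE_{31}+tH+vE_{45}+v'E_{54})=\sum_m m\cdot a_m(t,v,v'),
\]
where $m$ runs over the monomials in $x,y,z$. The argument of $a$ reduces into $\NN$ whenever $t^2+vv'$ and two of $x,y,z$ are divisible by $p$. Replace two of the variables $x,y,z$ by their multiples by $p$, and compare coefficients. We find that the polynomials
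\[
a_1,\quad a_x,\quad a_y,\quad a_z,\quad pa_{xy},\quad pa_{yz},\quad pa_{zx},\quad p^2a_{xyz}
\]
are integral along the quadric $t^2+vv'=0$. In $B[1/p]$ we have
\[
a(X_0)=\sum_m m\,a_m(0,v,0),\qquad
a(X_1)-a(X_0)=ph\sum_m m\,\frac{\partial a_m}{\partial t}(0,v,0).
\]
Corollary \ref{Cor:Polynomials}(2) now gives $a(X_0)\in B+\epsilon W[v]$ and $a(X_1)-a(X_0)\in B$.

The terms of $\delta(X_i)$ which do not involve $x,y,z$ have degree at most two. Their sum is therefore $1$, as $\delta_1=\delta_2=0$. Let $\epsilon S$ be the part of $\delta(X_0)$ which is divisible by $xyz$. The constant term $\tilde Z$ of $S$ lifts $Z$ by the definition of $\zeta$. We have shown that
\[
\delta(X_i)=1+\epsilon S+\beta_i\qquad\text{with }\beta_i\in\Mat_n(\CO\otimes\mathfrak m).
\]
Since $\epsilon\mathfrak m=0$, this equals $(1+\epsilon S)(1+\beta_i)$.
\end{proof}

\begin{Prop}\label{Prop:Scalar}
The endomorphism $Z$ is multiplication by an element of $\Ob/p$.
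\end{Prop}

\begin{proof}
Apply \eqref{Eq:Universal} to $X_0$ and to $X_1$. By Lemma \ref{Lem:NormalForm},
\[
\gamma(X_0)(1+\epsilon S)M_B=\gamma(X_1)(1+\epsilon S)M_B .
\]
We have $\gamma(X_1)=\gamma(X_0)-\pi hH$. Also $X_0H=-vE_{45}$ and $X_0^2H=0$. Hence
\[
\Theta:=\gamma(X_0)^{-1}\gamma(X_1)=1-h(\pi H-vE_{45}).
\]
The equality of lattices shows that
\[
(1-\epsilon S)\,\Theta\,(1+\epsilon S)=\Theta+\epsilon[\Theta,S]
\]
has entries in $\CO\otimes B$. As $\Theta$ is integral, the commutator $[\Theta,S]$ must be divisible by $p$. Its coefficient of $hv$ gives
\[
[E_{45},\tilde Z]\equiv\pi[H,Z']\pmod p .
\]
The $(4,4)$-entry of the left side is $\tilde Z_{54}$. That of the right side is zero, because $H$ is diagonal. So $Z_{54}=0$.

The basis of $M_0$ was arbitrary, and $Z$ does not depend on it by Lemma \ref{Lem:Independent}. Write $Z=Z_0+\pi Z_1$ with $Z_0,Z_1\in\operatorname{End}_k(M_0/p)$. Then $Z_0$ and $Z_1$ have vanishing $(5,4)$-entry in every basis. They are thus diagonal in every basis, and so they are scalars.
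\end{proof}

\subsection{Determinants}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Suppose that a prismatic refinement exists, and let $\EE$ be the resulting form of $\DD$. Set $v=h=0$ in $B$ and in $X_0$, and call the resulting small prism $B_0$. By \eqref{Eq:Universal} and Lemma \ref{Lem:NormalForm}, we have $L(\EE,B_0)=gM_{B_0}$ with
\[
g=\gamma(xE_{12}+yE_{23}+zE_{31})\,(1+\epsilon\tilde Z).
\]
Since $xyz/\pi^3=\pi\epsilon$, we get
\[
\det g=(1-\pi\epsilon)(1+\epsilon\tr\tilde Z).
\]
By Proposition \ref{Prop:Scalar} and the assumption $p\mid n$, the trace of $\tilde Z$ is divisible by $p$. The second factor is therefore a unit of $\CO\otimes B_0$.

On the other hand, \eqref{Eq:Det} says that the determinant of $\EE(B_0)\subset M_{B_0}[1/p]$ is obtained from the lattice $\mathbb T(B_0)\subset\phi^*\mathbb T(B_0)[1/p]$ by tensoring with $\CO$. As $\pi^n=p^r$, it follows that
\[
1-\pi\epsilon\in B_0[1/p]^\times\cdot(\CO\otimes B_0)^\times .
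\]
Divide this element by its conjugate under $\pi\mapsto-\pi$. We obtain $1-2\pi\epsilon\in\CO\otimes B_0$, and so $2\epsilon\in B_0$. This is false.
\end{proof}

\section{The Weil tensor}\label{Sec:Weil}

In this section $p$, $\mathsf F$ and $r$ are arbitrary.

\subsection{Denominators at ramified primes}
Let $\mathfrak p\mid p$ have ramification index $e\ge2$, and let $\pi\in\CO$ be a uniformizer at $\mathfrak p$. Choose $\tau$ belonging to $\mathfrak p$, and choose $s$ as in Lemma \ref{Lem:Point}. Put $d=\lfloor r/2\rfloor$. We will use the matrix
\[
g(x,y,z)=\begin{pmatrix}\pi&-x&0\\0&\pi&-y\\-z&0&\pi^{e-1}\end{pmatrix}.
\]
Its determinant is $\pi^{e+1}-xyz$, and its adjugate is
\begin{equation}\label{Eq:Adj}
\begin{pmatrix}\pi^e&\pi^{e-1}x&xy\\yz&\pi^e&\pi y\\\pi z&zx&\pi^2\end{pmatrix}.
\end{equation}

\subsubsection{}\label{Sub:Family}
Let $T=k[x,y,z]/(xy,yz,zx)$, and view $g$ as a matrix over the polynomial ring $T[\pi]$. By \eqref{Eq:Adj}, the matrix $\pi^eg^{-1}$ is integral. Its image in $(T[\pi]/\pi^e)^3$ is isomorphic to the cokernel of $g$. The quotient by this image has constant fiber dimension $2e-1$, and $T$ is reduced. Hence the image is a direct summand over $T$, of rank $e+1$.

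At the origin, the cokernel of $g$ has elementary divisors $\pi,\pi,\pi^{e-1}$. By Lemma \ref{Lem:Point}, the pair $\omega_{s,\tau}\subset\mathcal H_{s,\tau}$ contains $d$ such blocks as direct summands. We deform each of them by a copy of the family above, and we keep the rest of $\omega_s$ constant. Since $T^{\otimes d}$ is reduced, Section \ref{Sub:LocalModel}(2) shows that this gives a point of $\Mloc(T^{\otimes d})$. Let $\widehat T$ be the completion of $T^{\otimes d}$ at the origin. By smoothness, there is a point of $\scrs(\widehat T)$ which lifts $s$ and has this Hodge filtration.

\subsubsection{}
Let $P=W[x_i,y_i,z_i]_{1\le i\le d}/(x_i^{2p},y_i^{2p},z_i^{2p})$, with the Frobenius lift $\phi$ which raises the variables to the $p$-th power. Let $D\subset P[1/p]$ be the $P$-algebra generated by the elements
\[
(x_iy_i)^p/p,\qquad(y_iz_i)^p/p,\qquad(z_ix_i)^p/p .
\]
These have square zero and are killed by $\phi$. So $\phi$ is a Frobenius lift on $D$, and $\phi^2$ factors through $D\to W$. The product of any two of the generators with the same index $i$ is zero. It follows that
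\begin{equation}\label{Eq:Denominator}
p^{-j}\prod_i(x_iy_iz_i)^p\in D\quad\Longleftrightarrow\quad j\le d .
\end{equation}

The ring $D$ contains the divided powers of $x_iy_i$, $y_iz_i$ and $z_ix_i$. Together with $p$ they generate a divided power ideal $\mathfrak d$. We have maps
\[
\widehat T\longrightarrow D/\mathfrak d\xrightarrow{\ \Phi\ }D/p,
\]
where $\Phi$ is induced by Frobenius. The first map lets us evaluate $\DD_{\mathrm{crys}}$ on $D$. The composite makes $(D,(p))$ a prism over $\scrs_{\mathbb F_p}$.

\begin{proof}[Proof of Theorem \ref{Thm:Weil}(2)]
Let $N$ be either $\DD(D)$ or $\DD_{\mathrm{crys}}(D)$. It is free of rank $n$ over $\CO\otimes D$. The cokernel of its Frobenius $\phi^*N\to N$ is $\Phi^*\omega$, by Section \ref{Sub:Abelian}(1) in the first case and by \cite[4.3.10]{BBM} in the second. So the determinant of Frobenius generates the zeroth Fitting ideal of $\Phi^*\omega$ over $\CO\otimes D$.

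The module $\Phi^*\omega$ is constant except at one component $\tau'$ belonging to $\mathfrak p$. There it is the sum of a constant module and the cokernels modulo $p$ of the matrices $g_i=g(x_i^p,y_i^p,z_i^p)$. Put $\eta_i=(x_iy_iz_i)^p/\pi^e$, an element of $\Ob_{\tau'}\otimes_WD$ of square zero. Then
\[
\det g_i=\pi^e(\pi-\eta_i),\qquad \pi^eg_i^{-1}=\pi^{-2}(\pi+\eta_i)\operatorname{adj}(g_i).
\]
By \eqref{Eq:Adj}, the matrix $\operatorname{adj}(g_i)$ is divisible by $\pi$, and $\eta_i\operatorname{adj}(g_i)=\eta_i\operatorname{diag}(\pi^e,\pi^e,\pi^2)$ is divisible by $\pi^2$. So $p$ already kills the cokernel of $g_i$, whose Fitting ideal is generated by $\det g_i$. We conclude that Frobenius acts on a basis of $\bigwedge^n_\CO N$ by $p^ruU$, where $u$ is a unit and
\[
U=\prod_{i=1}^d(1-\eta_i/\pi)
\]
at $\tau'$, while $U=1$ at the other components.

A morphism as in the theorem sends this basis to an element $a\in\CO\otimes D$ with $uUa=\phi(a)$. Let $a_0\in\Ob$ be the constant term of $a$. Since $\phi(U)=1$, we get
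\[
\phi(u)\,u\,U\,a=\phi^2(a)=\sigma^2(a_0).
\]
So $U^{-1}\sigma^2(a_0)$ lies in $\CO\otimes D$. Its part of top degree at $\tau'$ is $\pi^{-d}\sigma^2(a_0)\prod_i\eta_i$. By \eqref{Eq:Denominator}, the $\tau'$-component of $\sigma^2(a_0)$ is divisible by $\pi^d$.

Finally, $\sigma(a_0)$ is a unit multiple of $a_0$, and $\sigma$ permutes the components belonging to $\mathfrak p$ transitively. Hence $a_0\in\mathfrak p^d\Ob$. The Frobenius equivariant morphisms at $s$ form the free $\CO$-module with basis $w_s$, so this proves the assertion.
\end{proof}

\subsection{The remaining cases}

\begin{Lem}\label{Lem:UnitRoot}
Let $(A,I)$ be a bounded prism and let $R$ be the perfection of $A/(p,I)$. Let $A\to W(R)$ be the map of prisms lifting $A\to R$. For every finite projective $A$-module $N$ with an isomorphism $\phi^*N\cong N$, the map
\[
N^{\phi=1}\to(N\otimes_AW(R))^{\phi=1}
\]
is bijective.
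\end{Lem}

\begin{proof}
The ideal $\mathfrak a=(p,I)$ is stable under $\phi$, and $N=\varprojlim N/\mathfrak a^mN$. Passing to the colimit along $\phi$ does not change $\phi$-invariants. It therefore suffices to show that $\varinjlim_\phi A/\mathfrak a^m=W_m(R)$.

Let $R'$ be the perfection of $A/p$, and let $\mathfrak b=\ker(R'\to R)$. Then $\varinjlim_\phi A/p^m=W_m(R')$ by \cite[Corollary 2.31]{BS}. The colimit of the images of $\mathfrak a$ is $(p)+W_m(\mathfrak b)$. Since $\mathfrak b$ is closed under $p$-th roots, the ideal $W_m(\mathfrak b)$ is equal to its square. So the $m$-th power of $(p)+W_m(\mathfrak b)$ is $W_m(\mathfrak b)$, and the quotient is $W_m(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Weil}(1)]
If $r\ge2$ and $p$ ramifies in $\mathsf F$, then $w$ does not extend, by part (2).

Assume that $r=1$ or that $p$ is unramified. Let $(A,I)$ be a prism over $\scrs$. Working locally, we may assume that $I=(t)$ and that $\DD(A)$ is free. Let $f\in\CO\otimes A$ be the determinant of Frobenius. By Section \ref{Sub:Abelian}(1), it generates the Fitting ideal of $\omega_{A/t}$ over $\CO\otimes A$. We claim that $(f)=(t^r)$.

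If $p$ is unramified, then $\omega_{A/t}$ is projective of rank $r$ over $\CO\otimes A/t$, and the claim is clear. Suppose that $r=1$. The Fitting ideal of $\omega$ over $\CO\otimes\mathscr O_\scrs$ vanishes on the generic fiber, so it vanishes by flatness. Thus $f=tu$ for some $u\in\CO\otimes A$. The norm of $f$ generates the Fitting ideal of $\omega_{A/t}$ over $A$, which is $(t^{[\mathsf F:\mathbb Q]})$. So the norm of $u$ is a unit, and the claim follows.

The Frobenius of $\mathbb L=(\bigwedge^n_\CO\DD)^\vee\{-r\}$ is therefore an isomorphism without inverting $I$. Here the dual is taken over $\CO\otimes\OP$. The tensor $w$ is a $\phi$-invariant generator of $\mathbb L$ on perfect prisms. By Lemma \ref{Lem:UnitRoot}, its value on $W(R)$ lifts uniquely to $\mathbb L(A)^{\phi=1}$, and the lift is a generator by Nakayama's lemma. Uniqueness shows that these lifts are compatible with base change, and that they agree with $w$ when $A$ is perfect. So $w$ extends to an isomorphism of $F$-crystals.

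A $\calg$-torsor is the same as a locally free module of rank $n$ over $\CO$ tensored with the structure sheaf, a line bundle, and an isomorphism between the determinant of the former and $\CO$ tensored with the $r$-th power of the latter. The triple $(\DD,\OP\{-1\},w)$ thus defines an $F$-crystal with $\calg$-structure. Its shtuka is $\mathscr P$ by the definition of $w$.
\end{proof}

\end{document}
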